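\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremn}[lemma]{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}

\begin{document}
\baselineskip 13pt

\title[the exact bound for the $p$-length]{the exact bound for the $p$-length\\ under coprime action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D10, 20D20, 20D45}
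\keywords{coprime action, $p$-length, fixed points, tower, regular orbit}

\begin{abstract}
Let an arbitrary finite group $A$ act coprimely on a finite $p$-solvable group $G$, and let $\ell(A)$ be the length of a longest subgroup chain of $A$. We prove that $\ell_p(G)-\ell(A)$ is at most the largest $p$-length of a $p$-solvable group whose Sylow $p$-subgroups are no larger than those of $C_G(A)$. This is best possible for all values of $p$, $\ell(A)$ and $|C_G(A)|_p$. In particular $\ell_p(G)\le \ell(A)$ whenever $C_G(A)$ is a $p'$-group, with no assumption on regular orbits.
\end{abstract}

\maketitle

\section{introduction}

Every group in this paper is finite. Let $A$ act coprimely on $G$. For $B\le A$ we write $\ell(A:B)$ for the largest $r$ such that there is a chain $B=A_0<\dots<A_r=A$, and we put $\ell(A)=\ell(A:1)$. Many theorems bound a length of $G$ in terms of $\ell(A)$ and the fixed point subgroup $C_G(A)$. For the Fitting height of a solvable group $G$, Turull proved that $h(G)\le 2\ell(A)+h(C_G(A))$ if $A$ is solvable \cite{T}, and that $h(G)\le \ell(A)+\ell(C_G(A))$ if $A$ acts with regular orbits \cite{T2}. Turull and Yang \cite{TY} have recently shown that $h(G)\le\ell(A)$ for every $A$ when $C_G(A)=1$.

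For the $p$-length, Ercan, G\"ulo\u{g}lu, K{\i}zmaz and Revin \cite[Theorem A]{EGKR} obtained $\ell_p(G)\le\ell(A:B)$ whenever $\bigcap_{a\in A}[G,B]^a=1$, under three assumptions: $G$ is solvable, $A$ acts with regular orbits, and $p$ does not divide $|C_G(A)|$. We weaken the first to $p$-solvability and remove the other two. Let $h_p(c)$ denote the largest $p$-length of a $p$-solvable group $X$ with $|X|_p\le p^c$. Our main result is the following.

\begin{theorem}\label{A}
Let $A$ be any group acting coprimely on the $p$-solvable group $G$, and let $B\le A$ satisfy $\bigcap_{a\in A}[G,B]^a=1$. If $|C_G(A)|_p=p^c$, then
$$\ell_p(G)\le \ell(A:B)+h_p(c).$$
\end{theorem}

The function $h_p$ does not involve $A$ and goes back to Hall and Higman. If $p$ is odd and not a Fermat prime, then
$$h_p(c)=\lfloor\log_p((p-1)c+1)\rfloor$$
by \cite[\S1.2]{HH} and Example \ref{dihedral} below. As $h_p(0)=0$ for every $p$, we obtain a statement which contains both Theorem A and Theorem B of \cite{EGKR}.

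\begin{corollary*}
Let $A$ act coprimely on the $p$-solvable group $G$, and let $C_G(A)$ be a $p'$-group. Then $\ell_p(G)\le\ell(A:B)$ for every $B\le A$ with $\bigcap_{a\in A}[G,B]^a=1$. In particular $\ell_p(G)\le \ell(A)$.
\end{corollary*}

By the Feit--Thompson theorem \cite{FT}, either $A$ is solvable or $|G|$ is odd. After some preparation in Section 2, we treat the first case in Section 3, where more is true.

\begin{theorem}\label{B}
Under the hypotheses of Theorem \ref{A}, suppose that $A$ is solvable. Then $\ell_p(G)\le\ell(A:B)+\ell_p(C_G(A))$.
\end{theorem}

For $B=1$ this is an easy consequence of \cite[Theorem 3.1]{T}, which is used in the same way in \cite{EGKR}. Our contribution here is the treatment of a nonnormal $B$. The main part of the paper consists of Sections 4 and 5, where $A$ is arbitrary.

\begin{theorem}\label{C}
Under the hypotheses of Theorem \ref{A}, suppose that $|G|$ is odd and that $\ell_p(G)=\ell(A:B)+k$ with $k\ge1$. Then $c\ge 1+p+\dots+p^{k-1}$.
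\end{theorem}

In place of regular orbits, the proof follows the stabilizers in $A$ of linear functionals from one term of a tower to the next. That idea is due to Turull and Yang; we rely on its description by Ercan and G\"ulo\u{g}lu \cite{EG}, who apply it to noncoprime cyclic actions. To get the exact bound we count all the orbits, weighting each according to the depth of its stabilizer in the subgroup lattice of $A$.

Section 6 shows that the bounds are attained.

\begin{theorem}\label{D}
Let $B\le A$, and let $X$ be a $p$-solvable group with $(|A|,p|X|)=1$. Then $A$ acts coprimely on a $p$-solvable group $G$ in such a way that $\bigcap_{a\in A}[G,B]^a=1$, the group $C_G(A)$ has a normal $p'$-subgroup with quotient $X$, and $\ell_p(G)=\ell(A:B)+\ell_p(X)$.
\end{theorem}

Thus Theorem \ref{A} gives the exact maximum of $\ell_p(G)$ for all values of $p$, $c$ and $\ell(A:B)$, and the Corollary is sharp for each individual pair $B\le A$ of $p'$-groups. We do not know whether the stronger inequality of Theorem \ref{B} holds for nonsolvable $A$.

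Actions are on the right and modules are finite. If $A$ acts on a set $\Omega$, then $A_\omega$ is the stabilizer of $\omega$ and $\Omega/A$ is a set of orbit representatives. For a subspace $U$, the group $A_U$ is its setwise stabilizer. Besides the basic properties of coprime action we use the following facts about a group $E$ acting coprimely on a solvable group $X$.
\begin{enumerate}
\item[(a)] If $X\rtimes E$ acts on a set on which $X$ is transitive, then $E$ fixes a point. This is Glauberman's lemma \cite[Lemma 13.8]{I}.
\item[(b)] Every $E$-invariant normal subgroup of $X$ has an $E$-invariant transversal. This follows by applying (a) to the stabilizers of the cosets.
\item[(c)] If $X$ is elementary abelian, then $X$ and its dual are isomorphic $E$-sets. Indeed, each subgroup of $E$ has equally many fixed points on both; see \cite[Lemma 13.23]{I}.
\end{enumerate}

\section{towers and the lower $p$-series}

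Let $G$ be $p$-solvable. Put $\pi_j=\{p\}$ for odd $j$ and $\pi_j=p'$ for even $j$, and define
$$G^{[0]}=G,\qquad G^{[j+1]}=O^{\pi_j}(G^{[j]}).$$
These subgroups are preserved by epimorphisms. For $n\ge1$ we have $\ell_p(G)\ge n$ if and only if $G^{[2n-1]}\neq1$. For $j\ge1$ the group $G^{[j]}$ has no nontrivial $\pi_{j-1}$-quotient. Hence $G^{[j]}\ne1$ implies $G^{[j+1]}<G^{[j]}$, and moreover
\begin{equation}\label{noncentral}
\text{if $j\ge2$ and $G^{[j]}\ne1$, no complement to $G^{[j]}/G^{[j+1]}$ in $G^{[j-1]}/G^{[j+1]}$ centralizes it.}
\end{equation}

\begin{definition}
An \emph{alternating $A$-tower} in $G$ is a sequence $S_1,\dots,S_t$ of nontrivial $A$-invariant subgroups of prime power order such that
\begin{enumerate}
\item $S_i$ is a $\pi_i$-group;
\item $S_i$ normalizes $S_j$ whenever $i<j$;
\item $[S_{i+1},S_i]=S_{i+1}$ for $i<t$.
\end{enumerate}
\end{definition}

Such a sequence is an $A$-tower in the sense of \cite[Definition 1.1]{T}. The next lemma is a version of \cite[Lemma 2.3]{EGKR} relative to a normal subgroup which need not be $A$-invariant.

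\begin{lemma}\label{tower}
Let $A$ act coprimely on the $p$-solvable group $G$, and let $K\unlhd G$ and $t\ge1$. If $G^{[t]}\not\le K$, then $G$ has an alternating $A$-tower $S_1,\dots,S_t$ with $S_t\not\le K$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=1$ take an $A$-invariant Sylow $p$-subgroup. Let $t>1$. We may replace $K$ by $KG^{[t+1]}$, and we write $\overline G=G/K$.

For a prime $q\in\pi_t$ let $S$ be an $A$-invariant Sylow $q$-subgroup of $G^{[t]}$, and put $N=N_G(S)$. The Frattini argument gives $G=NG^{[t]}$, so $G^{[t-1]}=N^{[t-1]}G^{[t]}$. Thus the image of $N^{[t-1]}$ contains a complement to $\overline G^{[t]}$ in $\overline G^{[t-1]}$. All these complements are conjugate. If $N^{[t-1]}$ centralized $\overline S$ for every $q$, a fixed complement would centralize a Sylow subgroup of $\overline G^{[t]}$ for every prime, against \eqref{noncentral}.

So we may choose $q$ with $N^{[t-1]}\not\le C_N(\overline S)$. By induction $N$ has an alternating $A$-tower $S_1,\dots,S_{t-1}$ with $S_{t-1}\not\le C_N(\overline S)$. Put $S_t=[S,S_{t-1}]$.
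\end{proof}

\begin{lemma}\label{runs}
Let $X_1,\dots,X_t$ be subgroups of the $p$-solvable group $G$, each a $p$-group or a $p'$-group, such that $X_i$ normalizes $X_{i+1}$ and $[X_1,\dots,X_t]\ne1$. If the $p$-groups form $r$ maximal blocks of consecutive terms, then $\ell_p(G)\ge r$.
\end{lemma}

\begin{proof}
The group $[X_1,\dots,X_i]$ is a nontrivial subgroup of $X_i$. Let $j_i$ be largest such that it lies in $G^{[j_i]}$. Then $j_1\le\dots\le j_t$, and $j_i$ is odd exactly when $X_i$ is a $p$-group. So $j_t\ge2r-1$.
\end{proof}

\begin{lemma}\label{wreath}
Let $X$, $Y$, $Z$ be $p$-solvable, where $X$ is a transitive permutation group, and let $q\ne p$ be a prime. Then
$$\ell_p(Z\wr X)\ge\ell_p(O^p(Z))+\ell_p(X)\quad\text{and}\quad \ell_p((Y\wr C_q)\wr X)=\ell_p(Y)+\ell_p(X).$$
\end{lemma}

\begin{proof}
A normal subgroup of $W=Z\wr X$ which is not contained in the base group has $Z$ as a section. Indeed, if $g$ moves a coordinate and $z$ lies in that coordinate, then $[z,g]$ is an element of the base group with component $z^{-1}$ there.

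Let $s=\ell_p(X)$, which we may assume positive. Then $Z$ is a section of $W^{[2s-1]}$, so $O^p(Z)$ is a section of $W^{[2s]}$. As $\ell_p(W)=s+\ell_p(W^{[2s]})$, the inequality follows. By the same observation $Y$ is a section of $O^p(Y\wr C_q)$. This gives the lower bound in the second assertion, and the upper bound is clear.
\end{proof}

\begin{example}\label{dihedral}
Let $p$ be odd and let $r$ be a prime divisor of $p-1$, for instance $r=2$. Let $Z$ be the Frobenius group of order $pr$ and degree $p$. Put $X_0=1$ and $X_k=Z\wr X_{k-1}$, a permutation group of degree $p^k$. Since $O^p(Z)=Z$, Lemma \ref{wreath} gives $\ell_p(X_k)=k$. Also $\log_p|X_k|_p=1+p+\dots+p^{k-1}$.
\end{example}

\section{bounding the $p$-length when $A$ is solvable}

We need the following part of \cite[Lemma 1.4 and Theorem 3.1]{T}.

\begin{theoremn}[Turull]\label{turull}
Let $A$ have prime order and act coprimely on $G$. Let $S_1,\dots,S_t$ be an $A$-tower in $G$ with $t\ge2$, and put $C_i=C_{S_i}(A)$. Then there is an index $j$ such that $[C_1,\dots,C_{j-1},C_{j+1},\dots,C_t]\ne1$.
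\end{theoremn}

\begin{lemma}\label{supplement}
Let $X=YM$ be $p$-solvable, where $Y\le X$ and $M\unlhd X$. If $Y$ contains the nilpotent residual $N$ of $M$, then $\ell_p(X)\le\ell_p(Y)+1$.
\end{lemma}

\begin{proof}
The hypotheses pass to quotients of $X$. We show by induction on $j$ that $Y^{[j]}=1$ implies $X^{[j+2]}=1$. If $j=0$, then $X$ is nilpotent and this is clear.

Let $j\ge1$. Then $X^{[j]}\le M$. The nilpotent group $X^{[j]}N/N$ has no nontrivial $\pi_{j-1}$-quotient, so it is a $\pi_j$-group. Hence $X^{[j+1]}\le N\le Y$. As $Y^{[j-1]}$ is a normal $\pi_{j-1}$-subgroup of $Y$, it centralizes the $\pi_j$-group $V=X^{[j+2]}/X^{[j+3]}$. Induction applied to $X/C_X(V)$ shows that $X^{[j+1]}$ centralizes $V$. By \eqref{noncentral} we get $X^{[j+2]}=1$.
\end{proof}

\begin{lemma}\label{maximal}
Let $A$ act coprimely on the $p$-solvable group $G$, let $B$ be a maximal subgroup of $A$, and put $K=[G,B]$. Then $\ell_p(G/K)\le\ell_p(C_G(A)K/K)+1$.
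\end{lemma}

\begin{proof}
Suppose first that $B\unlhd A$. Then $A/B$ has prime order and acts on $G/K$ with fixed point subgroup $C_G(A)K/K$. We may assume $n=\ell_p(G/K)\ge2$. By Lemma \ref{tower}, $G/K$ has an alternating $A/B$-tower with $2n-1$ terms. Deleting one term leaves at least $n-1$ blocks of $p$-groups, so Theorem \ref{turull} and Lemma \ref{runs} give the result.

Now suppose that $B$ is not normal, and put $M=[G,A]$. We may factor out $\bigcap_{a\in A}K^a$ and so assume it trivial. Let $1=a_1,\dots,a_s$ be a right transversal for $B$ in $A$. For $i>1$ we have $\langle B,B^{a_i}\rangle=A$, whence $KK^{a_i}=M$. The normal subgroup $D=\bigcap_{i>1}K^{a_i}$ contains $[K^{a_2},\dots,K^{a_s}]$. Therefore $DK/K$ contains the nilpotent residual of $M/K$.

The group $D$ is $B$-invariant, so $[D,B]\le D\cap K=1$. Also $D^{a}\le K$ for $a\in A\setminus B$, so the normal subgroups $D^{a_i}$ intersect trivially in pairs and commute. For $d\in D$ the element $\prod_i d^{a_i}$ therefore lies in $C_G(A)$ and is congruent to $d$ modulo $K$. Thus $D\le C_G(A)K$. Since $G=C_G(A)M$, Lemma \ref{supplement} applies to $G/K$.
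\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $1=N_0\lhd\dots\lhd N_s=A$ be a $B$-composition series of $A$, where $B$ acts by conjugation. Put
$$B_i=N_iB,\qquad G_i=C_G(N_i),\qquad t_i=\ell_p(G_i/[G_i,B]).$$
As $G$ embeds in a direct power of $G/[G,B]$, we have $t_0=\ell_p(G)$. Also $t_s=\ell_p(C_G(A))$.

The group $B_{i+1}$ acts on $G_i$, and we have $[G_i,B_i]=[G_i,B]$ and $C_{G_i}(B_{i+1})\le G_{i+1}$. The image of $G_{i+1}$ in $G_i/[G_i,B]$ is a quotient of $G_{i+1}/[G_{i+1},B]$. If $B_i=B_{i+1}$, this image is the whole group, so $t_i\le t_{i+1}$. Otherwise $B_i$ is maximal in $B_{i+1}$, because $N_{i+1}/N_i$ is an irreducible $B$-module. In that case $t_i\le t_{i+1}+1$ by Lemma \ref{maximal}. The second case occurs for at most $\ell(A:B)$ values of $i$.
\end{proof}

\section{counting orbits in a family of subspaces}

In this section $p$ is an odd prime, $A$ is a $p'$-group and $m$ is an integer. Put $b(k)=1+p+\dots+p^{k-1}$ for $k\ge1$ and $b(k)=0$ for $k\le0$. For $D\le A$ let
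$$f(D)=b(\ell(A:D)+m),\qquad f^+(D)=b(\ell(A:D)+m+1).$$
Then
\begin{equation}\label{weights}
pf(D)\le f^+(D)\le pf(D)+1,\qquad\text{and}\qquad f^+(D)\le f(E)\ \text{ if } E<D.
\end{equation}

\begin{definition}
For a finite $A$-set $\Omega$ put $w_m(\Omega)=\sum_{\omega\in\Omega/A}f(A_\omega)$. For $D\le A$ and an $\F_pD$-module $U$ put
$$\Psi_D(U)=\sum_{u\in U/D}f(D_u),$$
where the term $u=0$ is omitted if $C_U(D)=0$. For an $A$-invariant set $\cU$ of subspaces of an $\F_pA$-module put
$$\Sigma_m(\cU)=\sum_{U\in\cU/A}\Psi_{A_U}(U).$$
\end{definition}

For a nonzero $\F_pD$-module $W$ we also define
$$\psi_D(W)=\begin{cases}pf(D)&\text{if $D$ acts trivially on $W$,}\\ f^+(D)&\text{otherwise.}\end{cases}$$
By \eqref{weights} we have $\Psi_D(W)\ge\psi_D(W)$. Moreover, if $D\le E\le A$, then
\begin{equation}\label{compare}
\psi_D(W)\ge\begin{cases}f^+(E)-1&\text{if $D=E$ and $D$ acts trivially on $W$,}\\ f^+(E)&\text{otherwise.}\end{cases}
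\end{equation}

We first pass from sets to subspaces. For a $p$-group $R$ write $R^*=\Hom(R,\F_p)$, and for $T\le R$ let $T^\perp\le R^*$ be the annihilator of $T$. Note that $T^\perp\ne0$ if $T<R$.

\begin{lemma}\label{sets}
Let $A$ act on a $p$-group $R$, let $\Omega$ be a finite $R\rtimes A$-set, and put $\cU=\{(R_\omega)^\perp:\omega\in\Omega\}$. Then $w_m(\Omega)\ge\Sigma_m(\cU)$.
\end{lemma}

\begin{proof}
The subspace $U=(R_\omega)^\perp$ depends only on the $R$-orbit $o$ of $\omega$, so $A_o\le A_U$. By (a) we may assume that $A_o$ fixes $\omega$. Then the $A_o$-set $o$ maps onto $R/R_\omega\Phi(R)$, which is isomorphic to $U$ by (c). Hence the $A$-orbits meeting $o$ contribute at least $\Psi_{A_U}(U)$ to $w_m(\Omega)$. Now choose one $o$ for each $U\in\cU/A$.
\end{proof}

The rest of the section leads to an inequality in the opposite direction, with $m$ increased by one. A \emph{$D$-system} in a $D$-module is a family $(W_x)_{x\in X}$ of nonzero subspaces, indexed by a $D$-set $X$, whose sum is direct and which satisfies $W_xa=W_{xa}$ for $a\in D$. The empty family is allowed.

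\begin{lemma}\label{system}
If $D\le A$ and $(W_x)_{x\in X}$ is a $D$-system in the $\F_pD$-module $U$, then
$$\Psi_D(U)\ge\sum_{x\in X/D}\Psi_{D_x}(W_x).$$
\end{lemma}

\begin{proof}
We have $\Psi_D(U_1\oplus U_2)\ge\Psi_D(U_1)+\Psi_D(U_2)$. For the nonfixed vectors this is clear, and for the fixed ones it follows from $p^{i+j}\ge p^i+p^j$ for $i,j\ge1$. By Maschke's theorem we may therefore assume that $U=\bigoplus_x W_x$ and that $X$ is transitive with $|X|>1$.

Fix $x\in X$. Distinct $D_x$-orbits of nonzero vectors of $W_x$ lie in distinct $D$-orbits, and the stabilizers are unchanged. This suffices if $C_{W_x}(D_x)=0$. Otherwise we need one further orbit with stabilizer $D_x$. Take $0\ne w\in C_{W_x}(D_x)$ and let $s$ be the sum of the $D$-orbit of $w$. The vector $2w-s$ has stabilizer $D_x$. All its components are nonzero, so its orbit has not yet been counted.
\end{proof}

Let $q$ be an odd prime not dividing $p|A|$, and let $\F$ be obtained from $\F_p$ by adjoining the $q$-th roots of unity. If $K$ has exponent dividing $q$, then $\F$ is a splitting field for $K$, and we identify $\Irr(K)$ with the set of irreducible $\F K$-modules. Let $e_\gamma\in\F K$ be the central idempotent of $\gamma\in\Irr(K)$. The field of values $\F_p(\gamma)$ is $\F_p$ for $\gamma=1$ and $\F$ otherwise. For an $\F_pK$-module $U$ put
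$$U_\gamma=Ue_\gamma\subseteq U\otimes\F.$$
This is an $\F_p(\gamma)$-space, since for $\gamma\ne1$ some element of $K$ acts on it as a primitive $q$-th root of unity.

Suppose that $D\le A$ acts on $K$ and that $U$ is an $\F_p[K\rtimes D]$-module. We let $v(U,\gamma)$ be the maximum of
$$\sum_{x\in X/D_\gamma}\psi_{(D_\gamma)_x}(W_x)$$
over all $D_\gamma$-systems $(W_x)_{x\in X}$ of $\F_p(\gamma)$-subspaces of $U_\gamma$.

\begin{lemma}\label{galois}
With this notation, $\Psi_D(U)\ge\sum_{\gamma\in\Irr(K)/D}v(U,\gamma)$.
\end{lemma}

\begin{proof}
The homogeneous components of the $\F_pK$-module $U$ form a $D$-system. By Lemma \ref{system} we may assume that $U$ is nonzero and homogeneous. The characters $\gamma$ with $U_\gamma\ne0$ then form one Galois orbit. For each of them $u\mapsto ue_\gamma$ is an isomorphism $U\to U_\gamma$ of $\F_p[K\rtimes D_\gamma]$-modules. If $\F_p(\gamma)=\F_p$, the result follows from Lemma \ref{system}.

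Assume that $\gamma\ne1$ and $d=[\F:\F_p]\ge2$. The center $Z$ of $K/C_K(U)$ has order $q$ and acts semiregularly on the nonzero vectors of $U$. The $d$ conjugates of $\gamma$ lie over distinct faithful linear characters of $Z$. Hence they all have stabilizer $E=C_D(Z)$, and they form $d/t$ orbits under $D$, where $t=|D:E|$. The $\F$-subspaces of $U_\gamma$ correspond to the $Z$-invariant subspaces of $U$. It is thus enough to prove
\begin{equation}\label{goal}
\Psi_D(U)\ge\frac dt\sum_{x\in X/E}\psi_{E_x}(W_x)
\end{equation}
for every $E$-system $(W_x)_{x\in X}$ of $Z$-invariant subspaces of $U$.

Let $o$ be a $Z$-orbit of nonzero vectors. All its members have stabilizer $E_o$ in $E$. By (a), $D_o$ fixes some $u_0\in o$. For $1\ne z\in Z$ the stabilizer of $u_0z$ in $D$ is then $C_{D_o}(z)=E_o$. So $D_u=E_u$ for at least $q-1$ of the $q$ vectors $u\in o$, and
\begin{equation}\label{average}
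\Psi_D(U)\ge\sum_{u\ne0}\frac{f(D_u)}{|D:D_u|}\ge\frac{q-1}{qt}\sum_{u\ne0}\frac{f(E_u)}{|E:E_u|}=\frac{q-1}{qt}\sum_{0\ne u\in U/E}f(E_u).
\end{equation}

Let $x\in X/E$. If $E_x$ acts trivially on $W_x$, then the nonzero vectors of $W_x$ contribute at least $(p^d-1)f(E_x)$ to the last sum. Otherwise choose $w\in W_x$ not fixed by $E_x$. As $E$ is a $q'$-group centralizing $Z$, the $q$ vectors in $wZ$ lie in distinct $E$-orbits. They contribute at least $qf^+(E_x)$.

Now $q-1\ge d$. Also $(p,d)\ne(3,2)$, since the odd prime $q$ divides $p^d-1$. Therefore
$$\frac{q-1}{q}(p^d-1)\ge\frac23(p^d-1)\ge pd,$$
and \eqref{goal} follows from \eqref{average}.
\end{proof}

As usual, $\Irr(L\mid\gamma)$ is the set of irreducible characters of $L$ lying over $\gamma$.

\begin{lemma}\label{surjection}
Let $E$ act coprimely on a $q$-group $L$. Suppose that $K\le L$ and $\gamma\in\Irr(K)$ are $E$-invariant. Then there is an $E$-equivariant map from the coset space $K\backslash L$ onto $\Irr(L\mid\gamma)$.
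\end{lemma}

\begin{proof}
We use induction on $|L:K|$ and may assume $K<L$. Let $N$ be a maximal proper $E$-invariant subgroup of $L$ containing $K$. Then $N\unlhd L$ and $L/N$ is elementary abelian. By (b) and (c) we have isomorphisms of $E$-sets
$$K\backslash L\cong(K\backslash N)\times L/N\cong(K\backslash N)\times\Irr(L/N).$$
By induction the last set maps onto $\Irr(N\mid\gamma)\times\Irr(L/N)$.

For $\varphi\in\Irr(N\mid\gamma)$ the group $\Irr(L/N)$ acts transitively on $\Irr(L\mid\varphi)$ by multiplication. By (a), $E_\varphi$ fixes some $\widetilde\varphi\in\Irr(L\mid\varphi)$, so $\varphi\mapsto\widetilde\varphi$ can be chosen $E$-equivariant. Then $(\varphi,\lambda)\mapsto\widetilde\varphi\lambda$ is an equivariant map onto $\Irr(L\mid\gamma)$.
\end{proof}

The following proposition is the key step towards Theorem \ref{C}.

\begin{proposition}\label{key}
Let $A$ act on a $p$-group $R$ and on a group $L$ of exponent dividing $q$, and put $\Gamma=(R\times L)\rtimes A$. Let $M$ be an $\F_p\Gamma$-module which is spanned by a $\Gamma$-invariant set $\cU$ of subspaces. Let $\Theta$ be the set of $\theta\in\Irr(L)$ for which $V_\theta=(M\otimes\F)e_\theta$ is nonzero. Suppose that subgroups $C_\theta\unlhd R$ are given for $\theta\in\Theta$ such that
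\begin{enumerate}
\item[(i)] $(C_\theta)^a=C_{\theta^a}$ for all $a\in A$;
\item[(ii)] the sum of the elements of $R/C_\theta$ does not annihilate $\overline V_\theta=V_\theta/[V_\theta,C_\theta]$.
\end{enumerate}
Let $\Omega=\{(\theta,C_\theta x):\theta\in\Theta,\ x\in R\}$. Then
$$\Sigma_m(\cU)+\dim C_M(A)\ge w_{m+1}(\Omega).$$
\end{proposition}

\begin{proof}
Let $\Delta$ be the $\Gamma$-set of pairs $(U,\gamma)$ with $U\in\cU$, $\gamma\in\Irr(L_U)$ and $U_\gamma\ne0$. Lemma \ref{galois}, applied with $K=L_U$ and $D=A_U$, gives
\begin{equation}\label{start}
\Sigma_m(\cU)\ge\sum_{\delta\in\Delta/A}v(\delta).
\end{equation}

\medskip
\textit{Step 1. There is an $RA$-equivariant map $\sigma:\Delta\to\Irr(L)$ which sends the $L$-orbit of each pair $(U,\gamma)$ onto $\Irr(L\mid\gamma)$.}
\medskip

The group $RA$ acts coprimely on $L$. Let $E$ be the stabilizer in $RA$ of an $L$-orbit on $\Delta$. By (a), $E$ fixes a pair $(U,\gamma)$ in this orbit, so the orbit is isomorphic to $L_U\backslash L$ as an $E$-set. Define $\sigma$ on it by Lemma \ref{surjection}, and extend to its $RA$-conjugates by equivariance. We do this for one $L$-orbit from each $RA$-class.

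\medskip
Fix $\theta\in\Theta$. Let $\tau:M\otimes\F\to\overline V_\theta$ be the natural projection followed by multiplication by the sum of the elements of $R/C_\theta$. It is a nonzero homomorphism of $(R\times L)A_\theta$-modules. Call $\omega=(\theta,C_\theta x)$ \emph{exceptional} if $A_\omega$ fixes a nonzero vector in the image of $\tau$. Let $\Omega_\theta$ be the set of members of $\Omega$ with first entry $\theta$, and let $n_\theta$ be the number of $A_\theta$-orbits of exceptional members of $\Omega_\theta$.

We shall use the following observation twice. Let $W$ be a subspace of $M\otimes\F$, over a subfield $\F_0$ of $\F$, on which $\tau$ is injective. Then the natural map
\begin{equation}\label{free}
W\otimes\F_0[R/C_\theta]\longrightarrow\overline V_\theta
\end{equation}
is injective. Indeed, it is injective on the fixed points of the $p$-group $R/C_\theta$, and a nonzero kernel would contain a nonzero fixed point.

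\medskip
\textit{Step 2. We have $\sum_{\theta\in\Theta/A}n_\theta\le\dim C_M(A)$.}
\medskip

Apply \eqref{free} to an $A_\theta$-invariant $\F$-complement to $\ker\tau$. We obtain an $A_\theta$-system in $\overline V_\theta$ indexed by $\Omega_\theta$, whose member at $\omega$ is $A_\omega$-isomorphic to the image of $\tau$. Each exceptional orbit thus contributes an $A_\theta$-fixed vector, and
$$n_\theta\le\dim_\F C_{\overline V_\theta}(A_\theta)\le\dim_\F C_{V_\theta}(A_\theta).$$
The sum of the right-hand side over $\theta\in\Theta/A$ is $\dim_\F C_{M\otimes\F}(A)=\dim C_M(A)$.

\medskip
\textit{Step 3. For each $\theta\in\Theta$ we have}
$$\sum_{\delta\in\sigma^{-1}(\theta)/A_\theta}v(\delta)\ \ge\ \Big(\sum_{\omega\in\Omega_\theta/A_\theta}f^+(A_\omega)\Big)-n_\theta.$$

The spaces $U_\gamma$ span $M\otimes\F$ over $\F$, so $\tau(U_\gamma)\ne0$ for some $\delta=(U,\gamma)\in\Delta$. This condition forces $\theta\in\Irr(L\mid\gamma)$, and it holds throughout the $(R\times L)$-orbit of $\delta$. By Step 1 we may therefore assume $\sigma(\delta)=\theta$. Let $o$ be the $R$-orbit of $\delta$ and put $D=A_o$. Since $R$ centralizes $L$, the map $\sigma$ is constant on $o$, and so $D\le A_\theta$. By (a) we may also assume that $D$ fixes $\delta$.

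Let $W\ne0$ be a $D$-invariant $\F_p(\gamma)$-complement to $U_\gamma\cap\ker\tau$ in $U_\gamma$. Let $X$ be a $D$-invariant transversal for $C_\theta$ in $R$. By \eqref{free} the spaces $Wx$, $x\in X$, form a $D$-system.

The map $x\mapsto\delta x=(Ux,\gamma)$ from $X$ to $o$ is $D$-equivariant, and $Wx\le(Ux)_\gamma$. For $\delta'\in o$ we have $A_{\delta'}\le D$. So the spaces $Wx$ with $\delta x=\delta'$ form one of the systems occurring in the definition of $v(\delta')$. Distinct $D$-orbits on $o$ lie in distinct $A_\theta$-orbits. Hence
$$\sum_{\delta'\in\sigma^{-1}(\theta)/A_\theta}v(\delta')\ge\sum_{\delta'\in o/D}v(\delta')\ge\sum_{x\in X/D}\psi_{D_x}(Wx).$$

Let $x\in X$ and $\omega=(\theta,C_\theta x)$. Then $D_x\le A_\omega$, and $Wx\cong\tau(W)$ as $D_x$-modules. By \eqref{compare} we have $\psi_{D_x}(Wx)\ge f^+(A_\omega)$ if $\omega$ is not exceptional, and $\psi_{D_x}(Wx)\ge f^+(A_\omega)-1$ in any case. Keeping one term for each $A_\theta$-orbit on $\Omega_\theta$ proves Step 3.

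\medskip
Finally, sum Step 3 over $\theta\in\Theta/A$ and apply \eqref{start} and Step 2.
\end{proof}

\section{bounding the $p$-length when $|G|$ is odd}

We keep the notation of Section 4. Condition (ii) of Proposition \ref{key} will come from the next lemma, which is in the spirit of Berger's work on regular modules; see for example \cite{Be}. It rests on the following case of \cite[Theorem B]{HH}. If a solvable group of odd order acts faithfully and irreducibly on a vector space in characteristic $p$, then each of its elements of order $p$ has a Jordan block of size $p$.

\begin{lemma}\label{idempotent}
Let $E$ be an extraspecial group of exponent $q$, let $\chi\in\Irr(E)$ be faithful, and put $\cA=\F Ee_\chi$. Let $P$ be a group of class at most $2$ and exponent dividing $p$ which acts faithfully on $E$ and centralizes $Z(E)$. Then $\cA$ contains an idempotent $\varepsilon\ne0$ with $\varepsilon\varepsilon^x=0$ for all $1\ne x\in P$.
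\end{lemma}

\begin{proof}
Regard $S=E/Z(E)$ as a symplectic $\F_qP$-module. An orthogonal decomposition of $S$ into nonzero subspaces $S_i$ writes $E$ as a central product of extraspecial groups $E_i$. It also writes $\cA$ as the tensor product of the full matrix algebras $\cA_i$ spanned by the $E_ie_\chi$. An element of $P$ which centralizes $S_i$ centralizes $E_i$, by coprime action.

Collect the irreducible submodules of $S$ according to their kernels. Since dual modules have the same kernel, this gives an orthogonal decomposition of $S$. If $\varepsilon_i\in\cA_i$ has the required property for $P/C_P(S_i)$, then $\prod_i\varepsilon_i$ has it for $P$. So we may assume that $P\ne1$ and that every irreducible submodule of $S$ is faithful. Then $Z(P)$ is cyclic, and $P$ either has order $p$ or is extraspecial.

\medskip
\textit{Case 1. $|P|=p$.} Write $\cA=\operatorname{End}_\F(V)$. A generator of $P$ acts on $\cA$ as conjugation by some $g\in GL(V)$, and after rescaling $g$ has order $p$. The group $E\langle g\rangle\le GL(V)$ is solvable, irreducible and of odd order. Hence $V=V_1\oplus V_2$ as a $\langle g\rangle$-module, where $V_1$ has a basis permuted regularly by $\langle g\rangle$. Let $\varepsilon$ be the projection onto the span of one basis vector along $V_2$ and the other basis vectors. Its $p$ conjugates are orthogonal. Note that their sum is not $1$, since it has rank $p$ and $\dim V$ is a power of $q$.

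\medskip
\textit{Case 2. $P$ is extraspecial.} Let $N$ be a maximal abelian subgroup of $P$ and put $r=|P:N|$. There are $r$ complements $N_1,\dots,N_r$ to $Z(P)$ in $N$, and $P/N$ permutes them regularly. As $C_S(Z(P))=0$, the space $S$ is the orthogonal sum of the nonzero subspaces $S_i=C_S(N_i)$.

Case 1, applied to $N/N_1$, gives an idempotent in $\cA_1$ with $p$ orthogonal $N$-conjugates whose sum is not $1$. Taking all $P$-conjugates, we get $p$ orthogonal nonzero idempotents in each $\cA_i$. Let $\varepsilon_i$ be one of them and let $s_i\ne1$ be their sum. Put
$$\varepsilon=(1-s_1)\varepsilon_2\cdots\varepsilon_r\ne0.$$
If $x\notin N$, the first tensor factor of $\varepsilon^x$ is a summand of $s_1$, so $\varepsilon\varepsilon^x=0$. If $1\ne x\in N$, then $x$ lies in at most $r/p$ of the $N_i$. Since $r-r/p\ge2$, there is $i>1$ with $x\notin N_i$, and then $\varepsilon_i\varepsilon_i^x=0$.
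\end{proof}

When $A$ acts coprimely on a group $X$, write $c(X)=\log_p|C_X(A)|_p$.

\begin{proposition}\label{main}
Let $A$ act coprimely on a group $G$ of odd order which is the product of an alternating $A$-tower $S_1,\dots,S_{2n-1}$, and put $P=S_{2n-1}$. Let $\cU$ be a $GA$-invariant set of subspaces of $P^*$ with nonzero sum. Then
$$\Sigma_m(\cU)+c(G)\ge b(n+m)\qquad\text{for every integer } m.$$
\end{proposition}

\begin{proof}
We use induction on $n$. Let $M$ be the sum of the members of $\cU$ and put $\overline G=G/C_G(M)$. We have $P\le C_G(M)$ and $\dim C_M(A)\le\dim C_{P^*}(A)\le c(P)$. Hence
\begin{equation}\label{budget}
c(G)\ge c(\overline G)+\dim C_M(A).
\end{equation}

If $n=1$, choose $0\ne U\in\cU$. By \eqref{compare} with $E=A$,
$$\Sigma_m(\cU)\ge\psi_{A_U}(U)\ge b(m+1)-\dim C_M(A),$$
and we are done. Assume from now on that $n>1$, and let $S_{2n-2}$ be a $q$-group. Since $P=[P,S_{2n-2}]$, the group $S_{2n-2}$ fixes no nonzero vector of $P^*$. So $\overline S_{2n-2}\ne1$, and $\overline S_1,\dots,\overline S_{2n-2}$ is an alternating $A$-tower.

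By a theorem of Thompson \cite[Theorem 5.3.13]{Go}, every nontrivial group of odd prime power order has a characteristic subgroup of class at most $2$ and prime exponent on which each nontrivial coprime automorphism acts nontrivially. Let $Q_0$ be such a subgroup of $\overline S_{2n-2}$. Then $C=C_{\overline S_{2n-3}}(Q_0)$ is proper in $\overline S_{2n-3}$. Let $R_0/C$ be such a subgroup of $\overline S_{2n-3}/C$. Put $R=R_0$ if $n=2$ and $R=[R_0,\overline S_{2n-4}]$ if $n>2$. In the latter case $\overline S_{2n-4}$ acts nontrivially on $\overline S_{2n-3}/C$, hence on $R_0/C$. So $R\not\le C$ in both cases.

Thus $\overline S_1,\dots,\overline S_{2n-4},R$ is an alternating $A$-tower. Let $H$ be its product and put $Q=[Q_0,R]$. Then $HA$ normalizes $Q$, we have $Q=[Q,R]\ne1$, and $Q$ acts faithfully on $M$. Moreover $R/C_R(Q)$ has class at most $2$ and exponent $p$.

We claim that there is an $R\rtimes A$-set $\Omega$ such that
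\begin{equation}\label{step}
\Sigma_m(\cU)+\dim C_M(A)\ge w_{m+1}(\Omega)
\end{equation}
and such that $\cU'=\{(R_\omega)^\perp:\omega\in\Omega\}$ is $HA$-invariant with nonzero sum. Let $\mathcal X\subseteq\Irr(Q)$ be the set of constituents of $M\otimes\F$. It is permuted by $HA$.

\medskip
\textit{Case 1. $R$ acts nontrivially on $\mathcal X$.} Take $\Omega=\mathcal X$. The conditions on $\cU'$ are clear. Inequality \eqref{step} is Proposition \ref{key}, applied with $L=Q$ and with the trivial group as the $p$-group.

\medskip
\textit{Case 2. $R$ fixes every member of $\mathcal X$.} Put $L=Z(Q)$. Then $[L,R]$ lies in the kernel of each $\chi\in\mathcal X$, so $[L,R]=1$. We apply Proposition \ref{key} to $R\times L$ and use its notation.

Each $\theta\in\Theta$ lies under exactly one $\chi\in\mathcal X$. Indeed, $Q/L$ is abelian, so any member of $\mathcal X$ over $\theta$ has the form $\chi\lambda$ with $\lambda\in\Irr(Q/L)$. Then $R$ fixes the coset of $\lambda$ modulo the stabilizer of $\chi$ in $\Irr(Q/L)$. Since $Q=[Q,R]$, the group $R$ has no nontrivial fixed point on $\Irr(Q/L)$, nor on this quotient. Hence $\chi\lambda=\chi$.

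Define $C_\theta=C_R(Q/\ker\chi)$. Condition (i) is clear. The space $\overline V_\theta$ is nonzero because $C_\theta$ is a $p$-group. It is a $QR$-module because $C_\theta$ commutes with $Q$ on $V_\theta$. If $\chi=1$, then $C_\theta=R$ and (ii) holds.

Let $\chi\ne1$ and put $E=Q/\ker\chi$. The center of $E$ has order $q$, and $R$ centralizes it since $R$ fixes $\chi$. As $E=[E,R]$, the group $E$ is nonabelian, hence extraspecial, and $C_\theta<R$. Let $\varepsilon$ be given by Lemma \ref{idempotent} for $R/C_\theta$. As $\overline V_\theta$ is a nonzero module for the simple algebra $\F Ee_\chi$, it contains a vector $u\ne0$ with $u\varepsilon=u$. For $x\in R/C_\theta$ we have $ux=ux\varepsilon^x$, and the idempotents $\varepsilon^x$ are pairwise orthogonal. So $\sum_x ux\ne0$, which is (ii).

Proposition \ref{key} now gives \eqref{step}, where $R$ acts on $\Omega$ by right multiplication on the cosets. Here $\cU'=\{(C_\theta)^\perp:\theta\in\Theta\}$ is $HA$-invariant. Its sum is nonzero because $\mathcal X$ contains a nontrivial character. The claim is proved.

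\medskip
By \eqref{budget}, \eqref{step}, Lemma \ref{sets} and the induction hypothesis for $H$ and $m+1$,
$$\Sigma_m(\cU)+c(G)\ge w_{m+1}(\Omega)+c(H)\ge\Sigma_{m+1}(\cU')+c(H)\ge b(n+m).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $K=[G,B]$ and $n=\ell_p(G)\ge1$. Then $p$ is odd and does not divide $|A|$. Since $G$ embeds in a direct power of $G/K$, we have $\ell_p(G/K)=n$. By Lemma \ref{tower} there is an alternating $A$-tower $S_1,\dots,S_{2n-1}$ with $P=S_{2n-1}\not\le K$. Let $T$ be its product.

The subspace $U=(P\cap K)^\perp$ of $P^*$ is nonzero and $T$-invariant, and $B$ centralizes it because $[P,B]\le P\cap K$. Let $\cU=\{Ua:a\in A\}$, which is $TA$-invariant, and take $m=-\ell(A:B)$. The stabilizer in $A_U$ of each vector of $U$ contains $B$, so $\Sigma_m(\cU)=0$. Proposition \ref{main} gives $c\ge c(T)\ge b(n+m)=b(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
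If $A$ is solvable, the result follows from Theorem \ref{B}, as $\ell_p(C_G(A))\le h_p(c)$. Otherwise $|A|$ is even by \cite{FT}, so $|G|$ is odd. We may assume that $k=\ell_p(G)-\ell(A:B)$ is positive, and then $p$ is odd. By Theorem \ref{C} the group $X_k$ of Example \ref{dihedral} satisfies $|X_k|_p\le p^c$. Hence $k=\ell_p(X_k)\le h_p(c)$.
\end{proof}

\section{groups attaining the bound}

\begin{proof}[Proof of Theorem \ref{D}]
Fix an odd prime $q$ not dividing $p|A|$. For $p$-solvable groups $Y$ and $T$ put $Y*T=(Y\wr C_q)\wr T$, using regular wreath products. By Lemma \ref{wreath} its $p$-length is $\ell_p(Y)+\ell_p(T)$. A group $D$ acting on $Y$ acts coordinatewise on $Y*T$, with fixed point subgroup $C_Y(D)*T$, and it centralizes the quotient $(Y/[Y,D])*T$.

Let $B=A_0<\dots<A_r=A$ with $r=\ell(A:B)$. We construct $\{p,q\}$-groups $Y_i$ acted on by $A_i$ such that $C_{Y_i}(A_i)$ is a $q$-group and
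$$\ell_p(Y_i)=\ell_p(Y_i/[Y_i,B])=i.$$
Start with $Y_0=1$. Given $Y_i$, put $W=Y_i*C_p$ and let $\nu:W\to C_p$ be the natural map. Both $W$ and $W/[W,B]$ have $p$-length $i+1$. Let $Y_{i+1}$ be the group of all functions $\varphi:A_{i+1}\to W$ such that
$$\varphi(ad)=\varphi(a)^d\quad(a\in A_{i+1},\ d\in A_i),\qquad\prod_{aA_i}\nu(\varphi(a))=1,$$
where the product runs over the left cosets of $A_i$ in $A_{i+1}$. The group $A_{i+1}$ acts by $\varphi^x(a)=\varphi(xa)$.

Since $|A_{i+1}:A_i|>1$, evaluation at $1$ is an $A_i$-equivariant epimorphism $Y_{i+1}\to W$. Also $Y_{i+1}$ embeds in a direct power of $W$. So $Y_{i+1}$ and $Y_{i+1}/[Y_{i+1},B]$ have $p$-length $i+1$. A fixed point of $A_{i+1}$ is a constant function with value $w\in C_W(A_i)$, and $\nu(w)=1$ because $p\nmid|A_{i+1}:A_i|$. These elements form a $q$-group, which completes the construction.

Finally let $G_0=Y_r*X$ and $G=G_0/\bigcap_{a\in A}[G_0,B]^a$. Both $G_0$ and $G_0/[G_0,B]$ have $p$-length $r+\ell_p(X)$, and hence so has $G$. We have $C_{G_0}(A)=C_{Y_r}(A)*X$, and the subgroup factored out lies in the base group of $G_0$. So $C_G(A)$ has a normal $q$-subgroup with quotient $X$.
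\end{proof}

\begin{remark}
Taking for $X$ a group which realizes $h_p(c)$ gives equality in Theorem \ref{A}, and taking $X=1$ gives equality in the Corollary. If $p-1$ has an odd prime divisor not dividing $|A|$, we may use it in Example \ref{dihedral} and take $X=X_k$. Then $|G|$ is odd, and equality holds in Theorem \ref{C}, whether or not $A$ is solvable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} T. R. Berger, \emph{Hall--Higman type theorems. V}, Pacific J. Math. \textbf{73} (1977), 1--62.

\bibitem{EG} G. Ercan and \.I. \c{S}. G\"ulo\u{g}lu, \emph{Noncoprime cyclic actions: a best possible bound}, arXiv:2612.43996.

\bibitem{EGKR} G. Ercan, \.I. \c{S}. G\"ulo\u{g}lu, M. Y. K{\i}zmaz and D. O. Revin, \emph{Some special coprime actions and their consequences}, arXiv:2105.10807.

\bibitem{FT} W. Feit and J. G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. \textbf{13} (1963), 775--1029.

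\bibitem{Go} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{HH} P. Hall and G. Higman, \emph{On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proc. London Math. Soc. (3) \textbf{6} (1956), 1--42.

\bibitem{I} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{T} A. Turull, \emph{Fitting height of groups and of fixed points}, J. Algebra \textbf{86} (1984), 555--566.

\bibitem{T2} A. Turull, \emph{Groups of automorphisms and centralizers}, Math. Proc. Cambridge Philos. Soc. \textbf{107} (1990), 227--238.

\bibitem{TY} Turull and Yang, proof of the coprime Fitting height conjecture, as reported in \cite{EG} (reference 13 there).

\end{thebibliography}

\end{document}
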